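# A short proof of the probabilistic Lie–Trotter–Kato formula, valid on every separable Hadamard space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pischke recently proved that the gradient flow of an integral of convex functions is the almost sure limit of products of randomly sampled proximal maps. His theorem assumes that all tangent cones of the underlying Hadamard space are Hilbert spaces and that the Lipschitz constants are square integrable. We give a short direct proof, based on one inequality for proximal maps, a fourth-moment estimate and a telescoping sum. It works on every separable Hadamard space and needs only integrable Lipschitz constants. For square-integrable constants it also gives the optimal rate $n^{-1/2}$.

## 1. Introduction

Let $(H,d)$ be a Hadamard space, that is, a complete CAT(0) space. For a convex Lipschitz function $g:H\to\mathbb R$, write $\operatorname{Lip}(g)$ for its Lipschitz constant and
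$$
J_g x=\operatorname*{argmin}_{z\in H}\Big\{g(z)+\tfrac12 d^2(x,z)\Big\}
$$
for its proximal map. Thus $J_{\lambda g}=\operatorname{prox}_{\lambda g}$, and $J_0$ is the identity.

Let $(E,\mathsf E,\mu)$ be a probability space. Call a family $f=(f_e)_{e\in E}$ of convex functions $f_e:H\to\mathbb R$ *admissible* if

- $\operatorname{Lip}(f_e)\le L(e)$ for some integrable $L:E\to[0,\infty)$, and
- $e\mapsto f_e(x)$ is measurable for every $x$, and integrable for some (hence every) $x$.

Its *mean* $F=\int f_e\,d\mu(e)$ is convex, and $\operatorname{Lip}(F)\le\int L\,d\mu$. As in [13], the gradient flow of $F$ is defined by the exponential formula
$$
S_tx=\lim_{N\to\infty}(J_{tF/N})^N x. \tag{1}
$$
The limit exists for all $t\ge0$ and $x\in H$ by Mayer [11, Theorem 1.13].

**Theorem 1.** *Let $H$ be a separable Hadamard space, let $f$ be admissible, and let $\xi_1,\xi_2,\dots$ be i.i.d. with law $\mu$. There is an event of probability one on which, for all $t\ge0$ and all $x\in H$,*
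$$
S_tx=\lim_{n\to\infty}\Big(J_{\frac t{n^2}f_{\xi_n}}\circ\dots\circ J_{\frac t{n^2}f_{\xi_1}}\Big)^n x. \tag{2}
$$

### Previous results

The deterministic product formula for a finite sum of convex functions on a Hadamard space is due to Stojković [14], with a simpler proof by Bačák [4]. Kurtz [10] proved a random product formula for linear semigroups.

Formula (2) is due to Pischke. His main theorem [13, Theorem 7.5] assumes in addition that

- every tangent cone of $H$ is isometric to a Hilbert space,
- $L\in L^2(\mu)$, and
- $(E,\mathsf E,\mu)$ is complete and separable.

It is stated for proper normal convex integrands. Under his hypotheses these are finite and jointly measurable, so they are admissible. He also treats $L\in L^1(\mu)$ when $H$ is a Hilbert space or is locally compact [13, Theorems 7.8 and 7.10], using the strong laws of King–Wets [9] and Artstein–Wets [2].

To my knowledge, the proof in [13] is the only previous proof of the main theorem. It first shows that the proximal maps of the empirical means $\frac1n\sum_{i\le n}f_{\xi_i}$ converge. This uses a strong law in tangent cones, a strong law for random monotone vector fields, and a theorem interchanging subdifferentials with Aumann integrals. It then applies Bačák's theorem that resolvent convergence implies semigroup convergence, together with a new quantitative form of Stojković's formula.

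### What is new

The proof below uses none of those results. Apart from the definition (1) and basic probability, it needs only two textbook inequalities, (3) and (4) below, and Kolmogorov's strong law for real random variables. Theorem 1 removes all three additional assumptions, so it contains Theorems 7.5, 7.8 and 7.10 of [13].

The difficulty in (2) is that the same sample is swept through $n$ times. After the first sweep, the current point depends on the whole sample. The key observation is that this dependence never has to be analysed. A sweep is nonexpansive, so the total error is at most the sum of the one-sweep errors at the points of a *deterministic* trajectory. When a sweep starts at a deterministic point, each sample is independent of the point to which it is applied.

The individual devices are classical. The telescoping sum is the "Lady Windermere's fan" of numerical analysis [8], and the use of fourth moments is Cantelli's. Recursions for squared distances appear in Sturm's law of large numbers [15] and in the analysis of incremental proximal methods [5, 6, 12]. A similar truncation is used for inductive means in [13, §3].

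Section 2 contains the whole proof. Section 3 records some by-products. We do not reprove the auxiliary theorems of [13] on inductive means, vector fields and subdifferentials, which are of independent interest.

## 2. The proof

### Standard facts

Any four points of a Hadamard space satisfy the quadruple inequality [15, Proposition 2.4]:
$$
d^2(x,q)+d^2(y,p)\le d^2(x,p)+d^2(y,q)+2\,d(x,y)\,d(p,q). \tag{3}
$$
For $g$ convex and Lipschitz, the minimizer $p=J_gx$ exists, is unique, and satisfies [3, §2.2]
$$
g(p)+\tfrac12d^2(x,p)+\tfrac12d^2(p,z)\le g(z)+\tfrac12d^2(x,z)\qquad(z\in H). \tag{4}
$$
This is the quadratic growth of the strongly convex function $g+\frac12d^2(x,\cdot)$ away from its minimizer.

All random quantities below are measurable. Indeed, $f_e(x)$ is measurable in $e$ and continuous in $x$, hence jointly measurable. Fix a countable dense set $Z\subseteq H$ and enumerate it. Let $p_k(e,x)$ be the first point of $Z$ at which $f_e+\frac12d^2(x,\cdot)$ is within $1/k$ of its infimum over $Z$. Then $p_k$ is measurable, and $d^2(p_k(e,x),J_{f_e}x)\le2/k$ by (4). So $(e,x)\mapsto J_{f_e}x$ is measurable for every admissible $f$.

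### One step

**Lemma 2.** *Let $g,h:H\to\mathbb R$ be convex and $a$-Lipschitz, and put $\varphi=g-h$. For all $x,y\in H$,*
$$
d(J_gx,J_hy)\le d(x,y)+\operatorname{Lip}(\varphi), \tag{5}
$$
$$
d^2(J_gx,J_hy)\le d^2(x,y)+2\big(\varphi(y)-\varphi(x)\big)+8a^2. \tag{6}
$$

*Proof.* Put $p=J_gx$ and $q=J_hy$. Add (4) for $(g,x)$ with $z=q$ to (4) for $(h,y)$ with $z=p$. By (3),
$$
d^2(p,q)\le d(x,y)\,d(p,q)+\varphi(q)-\varphi(p). \tag{7}
$$
Since $\varphi(q)-\varphi(p)\le\operatorname{Lip}(\varphi)\,d(p,q)$, this gives (5).

Applying (5) with one function equal to zero shows that $d(p,x)\le a$ and $d(q,y)\le a$. As $\varphi$ is $2a$-Lipschitz,
$$
\varphi(q)-\varphi(p)\le\varphi(y)-\varphi(x)+4a^2.
$$
Insert this and $d(x,y)d(p,q)\le\frac12d^2(x,y)+\frac12d^2(p,q)$ into (7) to get (6). ∎

Taking $g=h$ in (5) shows that proximal maps are nonexpansive.

### One sweep

Write $\|X\|_r=(\mathbb E|X|^r)^{1/r}$.

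**Lemma 3.** *Let $f$ be admissible with mean $F$, and suppose that $\operatorname{Lip}(f_e)\le K$ for all $e$. For $\lambda\ge0$ and $n\ge1$, put*
$$
Q=J_{\lambda f_{\xi_n}}\circ\dots\circ J_{\lambda f_{\xi_1}},\qquad R=(J_{\lambda F})^n.
$$
*Then $\|d(Qy,Ry)\|_4\le4\lambda K\sqrt n$ for every deterministic $y\in H$.*

*Proof.* Let $x_0=y_0=y$, $x_i=J_{\lambda f_{\xi_i}}x_{i-1}$ and $y_i=J_{\lambda F}y_{i-1}$. Put $D_i=d^2(x_i,y_i)$ and $c=8\lambda^2K^2$. Each $D_i$ is bounded, by (5). By (6),
$$
0\le D_i\le D_{i-1}+c+M_i, \tag{8}
$$
where
$$
M_i=2\lambda\big[(f_{\xi_i}-F)(y_{i-1})-(f_{\xi_i}-F)(x_{i-1})\big].
$$
The points $x_{i-1},y_{i-1}$ depend only on $\xi_1,\dots,\xi_{i-1}$, and $F$ is the mean of $f$. Hence $\mathbb E[M_i\mid\xi_1,\dots,\xi_{i-1}]=0$. Also $M_i^2\le2cD_{i-1}$, because $f_{\xi_i}-F$ is $2K$-Lipschitz.

Taking expectations in (8) gives $\mathbb ED_i\le ic$. Now square (8) and take expectations. The cross term vanishes, so
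$$
\mathbb ED_i^2\le\mathbb E(D_{i-1}+c)^2+2c\,\mathbb ED_{i-1}\le\mathbb ED_{i-1}^2+(4i-3)c^2.
$$
Summing over $i$ gives $\mathbb ED_n^2\le2n^2c^2\le(4\lambda K\sqrt n)^4$. ∎

### Proof of Theorem 1

For an admissible family $g$ with mean $G$, define
$$
\Delta_n(g,x)=d(Q^nx,R^nx),\qquad\text{where}\quad Q=J_{g_{\xi_n}/n^2}\circ\dots\circ J_{g_{\xi_1}/n^2},\quad R=(J_{G/n^2})^n.
$$
When $g=tf$, the point $Q^nx$ is the product in (2), while $R^nx=(J_{tF/n^2})^{n^2}x\to S_tx$ by (1). So it suffices to show that, almost surely, $\Delta_n(tf,x)\to0$ for all $t$ and $x$.

**Step 1: bounded Lipschitz constants.** Fix $x$ and an admissible $g$ with $\operatorname{Lip}(g_e)\le K$ for all $e$. The points $z_k=R^kx$ are deterministic. Since $Q$ is nonexpansive,
$$
d(Q^{k+1}x,z_{k+1})\le d(Q^kx,z_k)+d(Qz_k,Rz_k).
$$
Therefore
$$
\Delta_n(g,x)\le\sum_{k=0}^{n-1}d(Qz_k,Rz_k). \tag{9}
$$
By Minkowski's inequality and Lemma 3 with $\lambda=n^{-2}$,
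$$
\|\Delta_n(g,x)\|_4\le n\cdot\frac{4K\sqrt n}{n^2}=\frac{4K}{\sqrt n}.
$$
Thus $\mathbb E\sum_n\Delta_n(g,x)^4<\infty$, and $\Delta_n(g,x)\to0$ almost surely.

**Step 2: approximation.** Let $g,g'$ be admissible with $\operatorname{Lip}(g_e-g'_e)\le w(e)$, where $w$ is integrable. Their means satisfy $\operatorname{Lip}(G-G')\le\int w\,d\mu$. Apply (5) to each of the $n^2$ proximal steps in $Q^n$, and likewise in $R^n$. Each $\xi_i$ occurs $n$ times with weight $n^{-2}$, so
$$
\Delta_n(g,x)\le\Delta_n(g',z)+2d(x,z)+\frac1n\sum_{i=1}^nw(\xi_i)+\int w\,d\mu \tag{10}
$$
for all $x,z\in H$ and every realization of the sample.

For $K\in\mathbb N$, put $f^K_e=\mathbf 1_{\{L(e)\le K\}}f_e$ and $T_K=L\,\mathbf 1_{\{L>K\}}$. By Step 1 and Kolmogorov's strong law, there is an event of probability one on which
$$
\Delta_n(sf^K,z)\to0\qquad\text{and}\qquad\frac1n\sum_{i=1}^nT_K(\xi_i)\to\int T_K\,d\mu
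$$
for all $K\in\mathbb N$, all rational $s\ge0$ and all $z\in Z$.

On this event, take any $t\ge0$ and $x\in H$. Apply (10) with $g=tf$, $g'=sf^K$ and $w=K|t-s|+tT_K$. This gives
$$
\limsup_{n\to\infty}\Delta_n(tf,x)\le2d(x,z)+2K|t-s|+2t\int T_K\,d\mu.
$$
Let $z\to x$ and $s\to t$, and then let $K\to\infty$. Since $L$ is integrable, the right-hand side tends to $0$. ∎

## 3. By-products

Nothing in this section is needed for Theorem 1. We keep its hypotheses. Write $P_n(t,x)$ for the product in (2), and put $\bar L_n=\frac1n\sum_{i\le n}L(\xi_i)$.

**Uniformity.** By (5),
$$
d(P_n(t,x),P_n(s,y))\le d(x,y)+|t-s|\,\bar L_n.
$$
Since $\sup_n\bar L_n<\infty$ almost surely, the convergence in (2) is almost surely uniform on compact subsets of $[0,\infty)\times H$.

**Any number of sweeps.** For any deterministic sequence of integers $m_n\ge1$, Theorem 1 remains true with step $t/(nm_n)$ and exponent $m_n$. The sum in (9) then has $m_n$ terms, each of $L^4$-norm at most $4K\sqrt n/(nm_n)$. The rest of the proof is unchanged.

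**Proposition 4 (rate).** *If $\sigma^2=\int L^2\,d\mu<\infty$, then for all $t\ge0$, $x\in H$ and $n\ge1$,*
$$
\|d(P_n(t,x),S_tx)\|_2\le\frac{5t\sigma}{\sqrt n}.
$$

*Proof.* In the proof of Lemma 3, apply (6) at step $i$ with $a_i=\lambda\max\{L(\xi_i),\int L\,d\mu\}$, so that $\mathbb Ea_i^2\le2\lambda^2\sigma^2$. The variables $D_i$ and $M_i$ are integrable by (5), and $\mathbb EM_i=0$ as before. Hence $\mathbb ED_n\le16n\lambda^2\sigma^2$. With $\lambda=t/n^2$, inequality (9) gives $\|\Delta_n(tf,x)\|_2\le4t\sigma/\sqrt n$.

It remains to add the standard error bound for the exponential formula [1, Theorem 4.0.4],
$$
d\big((J_{tF/N})^Nx,S_tx\big)\le\frac{t\operatorname{Lip}(F)}{\sqrt2\,N},
$$
with $N=n^2$. ∎

This rate is optimal up to the constant. For $H=E=\mathbb R$ and $f_e(x)=ex$, we have $P_n(t,x)=x-\frac tn\sum_{i\le n}\xi_i$. If the $\xi_i$ are uniform random signs, the error in Proposition 4 is exactly $t/\sqrt n$. For a general integrable law, the same example shows that Theorem 1 contains Kolmogorov's strong law.

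Finally, Pischke deduces (2) from a strong law for proximal maps [13, Theorem 7.1, second part]. The implication can be reversed, which extends that law to all separable Hadamard spaces.

**Corollary 5.** *Let $F_n=\frac1n\sum_{i\le n}f_{\xi_i}$. Almost surely, $J_{\lambda F_n}x\to J_{\lambda F}x$ for all $\lambda>0$ and $x\in H$.*

*Proof.* By (5), the maps $(\lambda,x)\mapsto J_{\lambda F_n}x$ are almost surely equi-Lipschitz, and $(\lambda,x)\mapsto J_{\lambda F}x$ is Lipschitz. By separability we may therefore fix $\lambda$ and $x$. Put
$$
p=J_{\lambda F}x,\qquad p_n=J_{\lambda F_n}x,\qquad r=\lambda\Big(1+\int L\,d\mu\Big).
$$
The closed ball $B$ of radius $r$ about $x$ is convex [7, Chapter II.1], so it is a separable Hadamard space. It contains $p$, by (5).

On $B$, the functions $g_e=\lambda f_e+\frac12d^2(x,\cdot)$ form an admissible family with $\operatorname{Lip}(g_e)\le\lambda L(e)+r$. Their mean is minimized at $p$, so its flow fixes $p$. Let $Q_n=J_{g_{\xi_n}/n^2}\circ\dots\circ J_{g_{\xi_1}/n^2}$, with proximal maps taken in $B$. Theorem 1 gives $Q_n^np\to p$ almost surely.

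We now use the usual estimate for one cyclic sweep (compare [12, §5]). Almost surely, $\lambda\bar L_n\le r$ for all large $n$. For such $n$ we have $p_n\in B$ and $\sum_{i\le n}\operatorname{Lip}(g_{\xi_i})\le2rn$. By (5), the successive points $u=u_0,u_1,\dots,u_n=Q_nu$ of a sweep from any $u\in B$ lie within $2r/n$ of $u$. Put $G_n=\frac1n\sum_{i\le n}g_{\xi_i}$. Summing (4) along the sweep gives
$$
\begin{aligned}
d^2(Q_nu,p_n)&\le d^2(u,p_n)+\frac2{n^2}\sum_{i=1}^n\big(g_{\xi_i}(p_n)-g_{\xi_i}(u_i)\big)\\
&\le d^2(u,p_n)-\frac2n\big(G_n(u)-G_n(p_n)\big)+\frac{8r^2}{n^2}\\
&\le\Big(1-\frac1n\Big)d^2(u,p_n)+\frac{8r^2}{n^2}.
\end{aligned}
$$
The last line uses (4) for $p_n=J_{\lambda F_n}x$. Iterating $n$ times from $u=p$, and using $(1-1/n)^n\le\frac12$, we get
$$
d^2(Q_n^np,p_n)\le\tfrac12d^2(p,p_n)+\frac{8r^2}n.
$$
The triangle inequality now yields
$$
(1-2^{-1/2})\,d(p,p_n)\le d(p,Q_n^np)+r\sqrt{8/n}\longrightarrow0.\qquad∎
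$$
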